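\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\He}{He}
\DeclareMathOperator{\sgn}{sgn}

\title{A Short Proof of the Recurrence Relations\\
for Wronskian Hermite Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bonneux and Stevens extended the three term recurrence relation for Hermite
polynomials to their Wronskians, which are labeled by partitions. We give a
one-page proof of this result. The Wronskians of a given order are the Taylor
coefficients of a Vandermonde determinant times an exponential, and the
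recurrence relation expresses that the Vandermonde determinant is homogeneous.
The proof needs neither symmetric functions nor a formula for the number of
standard Young tableaux. The translation invariance of the same determinant
gives the top-down recurrence relation, and with it the Plancherel average.

\medskip
\noindent\emph{Key words:} Wronskian; Hermite polynomials; partitions;
recurrence relation; generating function
\end{abstract}

\section{Introduction}\label{sec:intro}

Wronskians of Hermite polynomials underlie both the exceptional Hermite
polynomials \cite{GGM} and the rational solutions of the fourth Painlev\'e
equation \cite{NY}. Bonneux and Stevens \cite{BS} found a recurrence relation
that generates all of these Wronskians. It expresses the polynomial of a
partition through those of the partitions obtained by removing a cell or a
domino, and its coefficients count standard Young tableaux.

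We know of two earlier proofs. The one in \cite{BS}, later adapted to Laguerre
polynomials in \cite{BSL}, expands the determinant over permutations and ends
with a long case analysis. The one by Bonneux, Hamaker, Stembridge and Stevens
\cite{BHSS} is shorter and covers all Appell sequences, but it rests on the
theory of symmetric functions, in particular on the Murnaghan--Nakayama rule.
Both take a product formula for the number of standard Young tableaux as input.

In this paper we show that the textbook proof of the three term recurrence
relation, which differentiates the generating function once, works for
Wronskians too. The reason is that a Wronskian of exponentials is a Vandermonde
determinant times an exponential. Since the Vandermonde determinant is
homogeneous, it contributes only a constant to the computation. The numbers of
tableaux do not have to be known in advance, because they appear when we compare
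leading coefficients. The other two main theorems of \cite{BS} and its formula
for the derivative then take a few lines each.

Section~\ref{sec:prelim} fixes the notation and Section~\ref{sec:results} states
the results. In Section~\ref{sec:notes} we compare the proofs and indicate which
ideas are borrowed. The generating recurrence relation is proved in
Section~\ref{sec:generating}, and the remaining statements in
Sections~\ref{sec:topdown}--\ref{sec:derivative}. None of the proofs depends on
a result from the references.

\section{Preliminaries}\label{sec:prelim}

\subsection{Hermite polynomials}

The probabilists' Hermite polynomials are given by
\begin{equation}\label{eq:g}
 g(x,z):=\exp\Big(xz-\frac{z^2}{2}\Big)=\sum_{k\ge0}\He_k(x)\frac{z^k}{k!}.
\end{equation}
Thus $\He_k$ is monic of degree $k$. Comparing coefficients in
$\partial_x g=zg$ gives $\He_k'=k\He_{k-1}$. Doing so in
$z\partial_z g=(xz-z^2)g$ gives $\He_k=x\He_{k-1}-(k-1)\He_{k-2}$ for $k\ge2$,
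which is the definition used in \cite{BS}.

\subsection{Partitions and standard Young tableaux}

We regard a partition $\lambda$ with at most $r$ non-zero parts as a vector
$(\lambda_1,\dots,\lambda_r)\in\mathbb Z^r$ with
$\lambda_1\ge\dots\ge\lambda_r\ge0$. The sum of its parts is $|\lambda|$, and the
number of non-zero parts is $\ell(\lambda)$. Let $e_1,\dots,e_r$ be the unit
vectors. As in \cite{BS}, we write
\begin{itemize}\itemsep=0pt
\item $T_1(\lambda)$ for the set of partitions of the form $\lambda-e_i$
(a cell is removed),
\item $T_2^h(\lambda)$ for the set of partitions of the form $\lambda-2e_i$
(a horizontal domino is removed),
\item $T_2^v(\lambda)$ for the set of partitions of the form
$\lambda-e_i-e_{i+1}$ with $\lambda_i=\lambda_{i+1}$
(a vertical domino is removed).
\end{itemize}
We put $\tilde T_2(\lambda)=T_2^h(\lambda)\cup T_2^v(\lambda)$, and we let
$\sgn(\rho,\lambda)$ be $-1$ for $\rho\in T_2^h(\lambda)$ and $+1$ for
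$\rho\in T_2^v(\lambda)$.

Let $F_\lambda$ count the standard Young tableaux of shape $\lambda$. Deleting
the largest entry of a tableau shows that
\begin{equation}\label{eq:F}
 F_\varnothing=1,\qquad
 F_\lambda=\sum_{\mu\in T_1(\lambda)}F_\mu\quad(\lambda\ne\varnothing).
\end{equation}
This is all we use about these numbers.

\subsection{Wronskian Hermite polynomials}

Write $\Wr[f_1,\dots,f_r]=\det\big(f_j^{(i-1)}\big)$, with derivatives taken in
$x$, and
\[
 \Delta(z_1,\dots,z_r)=\det\big(z_j^{i-1}\big)=\prod_{i<j}(z_j-z_i),
 \qquad \delta=(r-1,\dots,1,0).
\]
The \emph{degree sequence} of $\lambda$ is the strictly decreasing vector
$n=\lambda+\delta$, and the \emph{Wronskian Hermite polynomial} of $\lambda$ is
\begin{equation}\label{eq:He}
 \He_\lambda=\frac{\Wr[\He_{n_1},\dots,\He_{n_r}]}{\Delta(n)}.
\end{equation}
In \cite{BS} one takes $r=\ell(\lambda)$. The following standard fact allows any
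larger $r$ as well.

\begin{Lemma}\label{lem:monic}
The polynomial $\He_\lambda$ is monic of degree $|\lambda|$, and it does not
change when a zero part is appended to $\lambda$.
\end{Lemma}

\begin{proof}
The $(i,j)$ entry of the Wronskian matrix is $q_{i-1}(n_j)x^{n_j-i+1}$ plus
lower terms, where $q_k(t)=t(t-1)\cdots(t-k+1)$ is monic of degree $k$. Hence
the Wronskian has leading term
$\det\big(q_{i-1}(n_j)\big)x^{|\lambda|}=\Delta(n)x^{|\lambda|}$. Appending a
zero part replaces it by
\[
 \Wr[\He_{n_1+1},\dots,\He_{n_r+1},1]
 =\pm\Wr[\He_{n_1+1}',\dots,\He_{n_r+1}'].
\]
This is a constant multiple of the old Wronskian, and proportional monic
polynomials are equal.
\end{proof}

\section{Main results}\label{sec:results}

The four statements below are Theorems~3.1, 3.2 and~3.4 and Proposition~3.5 of
\cite{BS}. Our contribution is their proofs, above all that of the first.

\begin{Theorem}[generating recurrence relation]\label{thm:generating}
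Every partition $\lambda$ with $|\lambda|\ge2$ satisfies
\begin{equation}\label{eq:main}
 F_\lambda\He_\lambda(x)=x\sum_{\mu\in T_1(\lambda)}F_\mu\He_\mu(x)
 +(|\lambda|-1)\sum_{\rho\in\tilde T_2(\lambda)}
 \sgn(\rho,\lambda)F_\rho\He_\rho(x).
\end{equation}
\end{Theorem}

\begin{Example}
Take $\lambda=(2,2)$. Here $F_{(2,2)}=F_{(2,1)}=2$ and $F_{(2)}=F_{(1,1)}=1$,
while $\He_{(2,1)}=x^3$, $\He_{(2)}=x^2-1$ and $\He_{(1,1)}=x^2+1$. So
\eqref{eq:main} reads $2\He_{(2,2)}=2x^4+3\big((x^2+1)-(x^2-1)\big)$. This agrees
with $\He_{(2,2)}=-\Wr[x^3-3x,\,x^2-1]=x^4+3$.
\end{Example}

\begin{Theorem}[top-down recurrence relation]\label{thm:topdown}
Every partition $\lambda$ satisfies
\[
 x(|\lambda|+1)F_\lambda\He_\lambda(x)
 =\sum_{\gamma\,:\,\lambda\in T_1(\gamma)}F_\gamma\He_\gamma(x).
\]
\end{Theorem}

\begin{Theorem}\label{thm:average}
The Plancherel average in degree $N\ge0$ is
$\displaystyle\sum_{|\lambda|=N}\frac{F_\lambda^2}{N!}\He_\lambda(x)=x^N$.
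\end{Theorem}

\begin{Proposition}\label{prop:derivative}
Every partition $\lambda$ satisfies
$\displaystyle F_\lambda\He_\lambda'
=|\lambda|\sum_{\mu\in T_1(\lambda)}F_\mu\He_\mu$.
\end{Proposition}

\section{Notes and remarks}\label{sec:notes}

\subsection{Comparison with the earlier proofs}

The proof in \cite[Section~5]{BS} starts from the product formula for
$F_\lambda$. It expands the Wronskian over permutations, splits every term by a
multinomial identity, and applies the three term recurrence relation to one
factor at a time. This leads to \cite[Proposition~5.6]{BS}, whose two sums are
then evaluated in four and nine cases. Up to normalization that proposition is
our identity~\eqref{eq:euler}, which we obtain from one differentiation. We
evaluate the two sums with a single case distinction.

The proof of \cite[Theorem~6.3]{BHSS} identifies $\He_\lambda$ with a
specialized Schur function by the Jacobi--Trudi and hook length formulas, and
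computes the specialized power sums. It then applies a Schur function version of
Newton's identities, derived from the Murnaghan--Nakayama rule and the inner
product on symmetric functions. We need none of these ingredients. What remains
of the Murnaghan--Nakayama rule is one interchange of two adjacent columns,
carried out in Step~2 below, and the hook length formula is replaced by
\eqref{eq:F}. The tools we use are the Vandermonde determinant and Euler's
identity for a homogeneous polynomial.

\subsection{Origin of the ideas}

Extracting the coefficient of $z^{\lambda+\delta}$ from a multiple of
$\Delta(z)$ is the device behind the Frobenius character formula
\cite[Section~4.1]{FH}. Grosu and Grosu \cite{GG} applied that formula to the
coefficients of $\He_\lambda$. Our expansion of the series \eqref{eq:G} can also
be deduced from it and \cite[Theorem~2]{BDS}, so we do not regard the expansion
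itself as new. Step~2 is the usual sorting argument for alternants
\cite[Section~I.3]{Mac}, for shifts by one and two; a Maya diagram version is
described in \cite{BDS}. The Newton identities of \cite{BHSS} are also a
statement about homogeneity, there of Schur functions. The content-weighted sum
in \eqref{eq:content} is of the kind that defines Kerov's operators \cite{Ok}.

What we have not found in the literature is the route taken here. It obtains the
series directly as a Wronskian, reads the two recurrence relations off the
behavior of $\Delta$ under dilation and translation, and lets the first relation
fix its own normalization.

\section{Proof of Theorem \ref{thm:generating}: the generating recurrence
relation}\label{sec:generating}

Fix $r\ge1$. In this section all partitions have at most $r$ non-zero parts.
Since $\partial_x g=zg$, we have
\begin{equation}\label{eq:G}
 G:=\Wr[g(x,z_1),\dots,g(x,z_r)]
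 =\Delta(z_1,\dots,z_r)\exp\sum_{i=1}^r\Big(xz_i-\frac{z_i^2}{2}\Big).
\end{equation}
For $m\in\mathbb Z^r$, let $W[m]$ be the coefficient of
$z^m=z_1^{m_1}\cdots z_r^{m_r}$ in $G$. It is zero if $m$ has a negative entry.
Otherwise, \eqref{eq:g} and linearity in each column give
\[
 W[m]=\frac{\Wr[\He_{m_1},\dots,\He_{m_r}]}{m_1!\cdots m_r!}.
\]
In particular $W$ is antisymmetric in the entries of $m$, and for each partition
$\nu$ we have $W[\nu+\delta]=c_\nu\He_\nu$ with a constant $c_\nu\ne0$.

\begin{proof}[Proof of Theorem \ref{thm:generating}]
Let $\lambda$ be a non-empty partition and $n=\lambda+\delta$.

\smallskip
\noindent\textbf{Step 1: differentiating.}
As $\Delta$ is homogeneous of degree $\binom r2$, Euler's identity and
\eqref{eq:G} give
\[
 \sum_i z_i\frac{\partial G}{\partial z_i}
 =\binom r2G+\sum_i\big(xz_i-z_i^2\big)G.
\]
We take the coefficient of $z^n$. Since $\sum_i n_i=|\lambda|+\binom r2$, the
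result is
\begin{equation}\label{eq:euler}
 |\lambda|\,W[n]=x\sum_i W[n-e_i]-\sum_i W[n-2e_i].
\end{equation}

\smallskip
\noindent\textbf{Step 2: sorting.}
A weakly decreasing vector without repeated or negative entries is a degree
sequence. Therefore:
\begin{equation}\label{eq:rule}
 \text{if $m$ is weakly decreasing, then $W[m]=0$ unless $m-\delta$ is a
 partition.}
\end{equation}
Every $n-e_i$ is weakly decreasing, so the first sum in \eqref{eq:euler} reduces
to a sum over $T_1(\lambda)$. The vector $n-2e_i$ is weakly decreasing too,
except when $i<r$ and $\lambda_i=\lambda_{i+1}$. In that case $\lambda-2e_i$ is
not a partition, so the non-exceptional indices give exactly the sum over
$T_2^h(\lambda)$. For an exceptional index we have $n_i=n_{i+1}+1$, and
interchanging the entries $i$ and $i+1$ gives
\[
 W[n-2e_i]=-W[n-e_i-e_{i+1}].
\]
The vector on the right is weakly decreasing, so the exceptional indices give
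minus the sum over $T_2^v(\lambda)$. Hence \eqref{eq:euler} becomes
\begin{equation}\label{eq:sorted}
 |\lambda|\,c_\lambda\He_\lambda
 =x\sum_{\mu\in T_1(\lambda)}c_\mu\He_\mu
 +\sum_{\rho\in\tilde T_2(\lambda)}\sgn(\rho,\lambda)\,c_\rho\He_\rho.
\end{equation}

\smallskip
\noindent\textbf{Step 3: normalizing.}
By Lemma~\ref{lem:monic}, the coefficient of $x^{|\lambda|}$ in
\eqref{eq:sorted} gives $|\lambda|c_\lambda=\sum_{\mu\in T_1(\lambda)}c_\mu$ for
every $\lambda\ne\varnothing$. So the numbers
$|\lambda|!\,c_\lambda/c_\varnothing$ satisfy the recursion \eqref{eq:F}, and
therefore
\begin{equation}\label{eq:c}
 c_\nu=c_\varnothing\frac{F_\nu}{|\nu|!}\qquad\text{for all }\nu.
\end{equation}
Multiplying \eqref{eq:sorted} by $(|\lambda|-1)!/c_\varnothing$ now yields
\eqref{eq:main}. As $r$ was arbitrary, this covers all partitions.
\end{proof}

\section{Proof of Theorem \ref{thm:topdown}: the top-down recurrence
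relation}\label{sec:topdown}

From now on we write $\psi_\nu=F_\nu\He_\nu/|\nu|!$. This polynomial does not
depend on $r$, and $W[\nu+\delta]=c_\varnothing\psi_\nu$ by \eqref{eq:c}.

\begin{proof}[Proof of Theorem \ref{thm:topdown}]
Take $r>\ell(\lambda)$ and $n=\lambda+\delta$. As $\Delta$ depends only on the
differences $z_j-z_i$, we have $\sum_i\partial\Delta/\partial z_i=0$, and so
$\sum_i\partial G/\partial z_i=\big(rx-\sum_i z_i\big)G$. The coefficient of
$z^n$ in this identity is
\[
 \sum_i(n_i+1)W[n+e_i]=rx\,W[n]-\sum_i W[n-e_i].
\]
The vectors $n\pm e_i$ are weakly decreasing, so \eqref{eq:rule} applies to both
sums. Because $r>\ell(\lambda)$, each $\gamma$ with $\lambda\in T_1(\gamma)$
occurs as $\lambda+e_i$ for one $i\le r$. For this $i$ we have
$n_i+1=r+\kappa_\gamma$, where $\kappa_\gamma=\gamma_i-i$ is the content of the
added cell. After division by $c_\varnothing$ we find
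\begin{equation}\label{eq:content}
 \sum_{\gamma\,:\,\lambda\in T_1(\gamma)}(r+\kappa_\gamma)\psi_\gamma
 =rx\,\psi_\lambda-\sum_{\mu\in T_1(\lambda)}\psi_\mu .
\end{equation}
Subtracting this identity for $r$ from the one for $r+1$ leaves
\begin{equation}\label{eq:up}
 \sum_{\gamma\,:\,\lambda\in T_1(\gamma)}\psi_\gamma=x\psi_\lambda,
\end{equation}
and multiplication by $(|\lambda|+1)!$ gives the theorem.
\end{proof}

\section{Proof of Theorem \ref{thm:average}: the average}\label{sec:average}

\begin{proof}[Proof of Theorem \ref{thm:average}]
Let $S_N=\sum_{|\lambda|=N}F_\lambda\psi_\lambda$ be the sum in question. Then
$S_0=1$, and \eqref{eq:up} and \eqref{eq:F} give
\[
 xS_N=\sum_{|\gamma|=N+1}\ \sum_{\lambda\in T_1(\gamma)}F_\lambda\psi_\gamma
 =S_{N+1}.\qedhere
\]
\end{proof}

\section{Proof of Proposition \ref{prop:derivative}: the
derivative}\label{sec:derivative}

\begin{proof}[Proof of Proposition \ref{prop:derivative}]
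By \eqref{eq:G} we have $\partial_xG=\sum_i z_iG$. Taking the coefficient of
$z^{\lambda+\delta}$ and using \eqref{eq:rule} gives
$\psi_\lambda'=\sum_{\mu\in T_1(\lambda)}\psi_\mu$. It remains to multiply by
$|\lambda|!$.
\end{proof}

\end{document}
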